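\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbf D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
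\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\dT}{\breve T}
\newcommand{\dN}{\breve N}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pc}{^{\wedge}_p}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A functorial de Siebenthal theorem]{A functorial de Siebenthal theorem for $p$-compact groups and finite loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the outer automorphism group of a connected $p$-compact group, or of a connected finite loop space, acts on the classifying space fixing a base point. This strengthens the unpointed splitting theorem of Andersen and Grodal. The actions extend to a single functor on a category of homotopy classes of maps which contains all isogenies and normal homomorphisms. For $p$-compact groups there is exactly one such functor when $p\geq5$, there are two when $p=3$, and there are uncountably many when $p=2$. No such functor exists on the category of all maps.
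\end{abstract}

\maketitle

\section{Introduction}

A loop space $X=\Omega BX$, with $BX$ pointed and connected, is a \emph{finite loop space} if $X$ is homotopy equivalent to a finite complex. It is a \emph{$p$-compact group} if $BX$ is $p$-complete and $H^*(X;\F_p)$ is finite \cite{DW94}. Homomorphisms are pointed maps of classifying spaces, and free homotopy plays the role of conjugacy. The automorphism group of $X$ is therefore the monoid $\Aut_*(BX)$ of pointed self-equivalences. When $X$ is connected, it has the same group of components $\Out(BX)$ as the monoid $\Aut(BX)$ of all self-equivalences. The aim of this paper is to split $\Aut_*(BX)$ over $\Out(BX)$, and to do so functorially in $X$.

For a compact connected Lie group $G$, de Siebenthal \cite{dS56} showed that $\Aut(G)\to\Out(G)$ splits. For a connected $p$-compact group, Andersen and Grodal \cite[Thm.~A]{AG08} showed that $B\Aut(BX)\to B\Out(BX)$ has a section, and together with the classification this determines $B\Aut(BX)$ \cite[Thm.~1.2]{AG09}. In group theoretic terms their theorem gives an extension of $\Out(BX)$ by $X$ inducing the given outer action, whereas de Siebenthal's gives a \emph{split} extension. The difference is clearest when $X$ is center-free. Then $\Aut(BX)\to\Out(BX)$ is an equivalence, and the unpointed statement is automatic. Our first result is the pointed statement, both at a prime and integrally.

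\begin{Th}\label{thmA}
Let $X$ be a connected $p$-compact group or a connected finite loop space. Then
$$B\Aut_*(BX)\to B\Out(BX)$$
has a section. Equivalently, $X$ is equivalent as a loop space to a topological group on which the discrete group $\Out(BX)$ acts by automorphisms, inducing the given outer action.
\end{Th}

For a $p$-compact group with center $\cZ(X)$, the fiber of this map is the classifying space of $X_\ad=X/\cZ(X)$, so that
$$\Aut_*(BX)\simeq X_\ad\rtimes\Out(BX).$$
If $X$ is center-free, the map is the universal fibration with fiber $BX$, and hence \emph{every} fibration with fiber $BX$ has a section. Connectedness is needed, since the unpointed statement already fails for the dihedral group of order $16$ \cite[\S1]{AG08}.

Pointed actions were known for finite subgroups of $\Out(BX)$ of order prime to $p$, by Broto--M{\o}ller \cite[Thm.~B]{BM07}; see also Grodal--Lahtinen \cite[Prop.~A.5]{GL}. For completions of Lie groups, further pointed actions come from pinnings and from Galois actions on \'etale homotopy types \cite{Sul74}, and splittings for maximal torus normalizers are studied in \cite[\S6]{AG08}. We know of no earlier result covering all $X$ and all of $\Out(BX)$. The classical proof by pinning cannot be imitated, because in general no action of $\Out(BX)$ preserves a maximal torus (Remark~\ref{pinning}).

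\smallskip

Theorem~\ref{thmA} is a special case of a statement about categories. Let $\cC$ be a subcategory of the homotopy category of simply connected spaces. A \emph{rigidification} of $\cC$ is a functor $s$ from $\cC$ to pointed spaces, together with equivalences $\eta\colon B\to s(B)$ for $B\in\cC$ which are natural up to homotopy. Two rigidifications are \emph{equivalent} if they are joined by a zig-zag of natural weak equivalences compatible with $\eta$ up to homotopy.

Call a map a \emph{rational epimorphism} if it is onto on $\pi_*\otimes\Q$, and a \emph{rational equivalence}, or isogeny, if it is bijective on $\pi_*\otimes\Q$. For a connected $p$-compact group $Y$, the group $Y_\ad$ is a product of simple center-free groups $S_j$. We call a map $f\colon BX\to BY$ of connected $p$-compact groups \emph{quasi-normal} if each composite $BX\to BY\to BS_j$ is either null or a rational epimorphism. Examples are all rational epimorphisms, diagonal maps, maps to tori, and completions of Lie group homomorphisms with normal image. Homotopy classes of quasi-normal maps form a category $\cQ_p$, whose objects are the connected $p$-compact groups.

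\begin{Th}\label{thmB}
The category $\cQ_p$ has a rigidification for every prime $p$. Up to equivalence there is exactly one if $p\geq5$, there are exactly two if $p=3$, and there are uncountably many if $p=2$.
\end{Th}

This is a homotopical counterpart of the functor from pinned root data to reductive groups. The two rigidifications at $p=3$ correspond to the two classes of triality automorphisms of order three.

Now let $\cQ$ be the category whose objects are the connected finite loop spaces, and whose morphisms are the homotopy classes of maps $BX\to BY$ which are quasi-normal after completion at every prime. It again contains all rational epimorphisms.

\begin{Th}\label{thmC}
The category $\cQ$ has a rigidification.
\end{Th}

For example, if $G$ is a simple compact connected Lie group, then every self-map of $BG$ is null or a rational equivalence \cite{JMO92}. So the whole monoid $[BG,BG]$, with all its unstable Adams operations, acts by endomorphisms on a topological group equivalent to $G$.

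One would like to have Theorems~\ref{thmB} and~\ref{thmC} for all maps. This is false at every prime, even for one object and without base points.

\begin{Th}\label{thmD}
Let $T$ be a maximal torus of $\SU(p)$, and let $K=\SU(p)\times T$. The monoids $[BK,BK]$ and $[BK\pc,BK\pc]$ have no rigidification, pointed or unpointed.
\end{Th}

Unlike the proof of \cite[Thm.~A]{AG08}, our proofs use the classification of $p$-compact groups. A pullback square reduces Theorem~\ref{thmB} to finding homotopy fixed points on $BS$, for $S$ simple and center-free. There $\Out(BS)$ is an extension of $\Z_p$ by a finite group, and $\Z_p$ may be replaced by $\Z$. Theorem~\ref{thmC} follows by gluing along the arithmetic square, where Adams operations kill all obstructions.

\smallskip

{\em Organization of the paper:}
Section~\ref{sec:maps} describes quasi-normal maps, and Section~\ref{sec:simple} treats simple center-free groups. We prove Theorem~\ref{thmB} in Section~\ref{sec:B}, Theorems~\ref{thmA} and~\ref{thmC} in Section~\ref{sec:C}, and Theorem~\ref{thmD} in Section~\ref{sec:D}.

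\smallskip

{\em Notation:}
For a connected $p$-compact group $X$ we write $T_X$ for the maximal torus, $W_X$ for the Weyl group and $\D_X$ for the root datum. We put $L_X=\pi_2(BT_X)$ and $V_X=L_X\otimes\Q$, and denote by $\dT_X\subseteq\dN_X$ the discrete approximations to $T_X$ and its normalizer. Subscripts are dropped when possible. The group $X$ is \emph{simple} if $W$ acts irreducibly and non-trivially on $V$; the action is then absolutely irreducible. For a functor $s$ we write $s(X)$ instead of $s(BX)$. Categories are replaced by small skeleta. We pass freely between homotopy coherent diagrams and strict diagrams of Kan complexes \cite[Prop.~4.2.4.4]{Lur09}. Free and pointed homotopy classes of maps into a simply connected space agree.

\section{Quasi-normal maps}\label{sec:maps}

In this section we reduce quasi-normal maps to rational equivalences between simple center-free groups. We first list the known results that we use. Here $X$ and $Y$ are connected $p$-compact groups.

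\begin{enumerate}
\item[(R1)] \emph{Tori} \cite[\S\S5, 8, 9]{DW94}, \cite[\S8]{AG09}. Every map $BX\to BY$ is covered by a map of maximal tori, that is, by a linear map $\phi\colon L_X\to L_Y$, which is unique up to $W_Y$. Every homomorphism from a finite cyclic $p$-group to $X$ is conjugate into $T$. The torus $T$ is self-centralizing, and $L\to\pi_2(BX)$ is onto. The ring $H^*(BX;\Z_p)\otimes\Q=\Q_p[V]^W$ is polynomial, and its indecomposables are dual to $\pi_*(BX)\otimes\Q$.

\item[(R2)] \emph{Kernels} \cite[\S7]{DW94}. Let $P$ be a discrete $p$-toral group and $g\colon BP\to BY$ a map. The elements $x\in P$ such that $g$ is null on $B\langle x\rangle$ form a normal subgroup. It is trivial if and only if $g$ is a monomorphism.

\item[(R3)] \emph{Null maps.} A map $BX\to BY$ which is null on $BT_X$ is null \cite[Thm.~6.1]{Mol96}. If $BK\to BH\to BH'$ is a fibration sequence of classifying spaces of $p$-compact groups, then $\map(BH',BY)\to\map(BH,BY)$ is an equivalence onto the components of the maps that are null on $BK$. This is Zabrodsky's lemma, applied to the equivalence $\map(BK,BY)_0\simeq BY$ of \cite[\S10]{DW95a}.

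\item[(R4)] \emph{Centers} \cite[Thms.~1.3, 6.3, 7.5, 7.6]{DW95a}, \cite[Thm.~1.3]{DW95b}. The center $\cZ(X)$ is an abelian subgroup of $T$, and $\map(BX,BX)_1\simeq B\cZ(X)$. The quotient $X_\ad$ is a finite product of simple center-free groups. For $t\in\dT$, the identity component of the centralizer $\cC_X(t)$ has maximal torus $T$, and its Weyl group is $W$ only if $t$ is central.

\item[(R5)] \emph{Classification} \cite{AGMV08,AG09}; see also \cite[Thms.~1.2, 1.3, 2.3]{Gro10}. The group $X$ is determined by $\D_X$, and $\Out(BX)\cong\Aut(\D_X)/W$. A simple center-free group is determined by $(W,V)$, except for the pairs $\SO(2n+1)$, $\PSp(n)$ with $p=2$ and $n\geq3$. If $W$ is the Weyl group of a Lie group, the simple center-free group is the completion of an adjoint Lie group. The only other irreducible $W$ for $p=2$ is $G_{24}$, and the only other one for $p=3$ is $G_{12}$.
\end{enumerate}

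For each $X$ we fix a decomposition $BX_\ad\simeq\prod_{i\in I(X)}BS_i$, with the $S_i$ taken from a fixed set of representatives of the simple center-free groups. Let $q_i\colon BX\to BS_i$ be the projections. If $X$ is itself one of the representatives, we take the identity.

\begin{lemma}\label{square}
The maps to the second Postnikov sections give a homotopy pullback square
$$\begin{CD}
BX @>>> BX_\ad\\
@VVV @VVV\\
K(\pi_2BX,2) @>>> K(\pi_2BX_\ad,2).
\end{CD}$$
A map from a simply connected space to $BX$ is determined up to homotopy by its composites with the $q_i$ and by its effect on $\pi_2$.
\end{lemma}

\begin{proof}
The fiber $B\cZ(X)$ of the top map has no homotopy above degree two, and its $\pi_2$ is torsion-free. The group $\pi_3(BX_\ad)$ is torsion by (R1). So the top map is an isomorphism on $\pi_n$ for $n\geq3$, and hence an equivalence on vertical fibers. For the second claim, let $B$ be simply connected. Then $\pi_1\map(B,K(\pi,2))=H^1(B;\pi)=0$ and $H^2(B;\pi)=\operatorname{Hom}(\pi_2B,\pi)$, and the claim follows by mapping $B$ into the square.
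\end{proof}

Since $\pi_2(BX_\ad)$ is finite, the $q_i$ are rational epimorphisms. Hence every rational epimorphism is quasi-normal.

A rational epimorphism $BX\to BY$ induces a map $\Q_p[V_Y]^{W_Y}\to\Q_p[V_X]^{W_X}$ of polynomial rings which is injective on indecomposables, and therefore injective. So $\phi\colon V_X\to V_Y$ is onto. If the ranks agree, the map is a rational equivalence. Then $\phi$ is an isomorphism identifying the two rings of invariants, so that $\phi W_X\phi^{-1}=W_Y$.

\begin{lemma}\label{factor}
Let $S$ be simple and center-free, and let $g\colon BX\to BS$ be a rational epimorphism. Then $g\simeq e\,q_i$ for a unique $i\in I(X)$ and a unique homotopy class $e\colon BS_i\to BS$. The map $e$ is a rational equivalence.
\end{lemma}

\begin{proof}
Let $\phi$ cover $g$, and let $z\in\dT_X$ be central. Since $BX\simeq\map(B\langle z\rangle,BX)_{\mathrm{incl}}$, the map $g$ lifts to $B\cC_S(\phi z)$. As $BX$ is simply connected, it lifts further to $BH$, where $H$ is the identity component of this centralizer. So $BH\to BS$ is a rational epimorphism between groups of equal rank, and $W_H=W_S$. By (R4), $\phi z$ is central, and hence trivial. Thus $g$ is null on $B\cZ(X)$, and by (R3) we may assume that $X=\prod S_i$.

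The kernel of $\phi\colon V_X\to V_S$ is the set of common zeros of the polynomials $g^*F$, where $F$ runs through the $W_S$-invariants of positive degree. It is therefore $W_X$-stable. The $V_{S_i}$ are pairwise non-isomorphic irreducible $W_X$-modules, so the kernel is a sum of some of them. By (R3), $g$ is null on the product of the corresponding $BS_i$, and factors through the product $BX'$ of the others. The resulting map $BX'\to BS$ is a rational equivalence. So $W_{X'}$ is irreducible, and $X'$ has a single factor. The index $i$ is determined by $\ker\phi$, and $e$ is unique by (R3).
\end{proof}

Let $f\colon BX\to BY$ be quasi-normal. By the lemma, for each $j\in I(Y)$ we have
\begin{equation}\label{normalform}
q_jf\simeq *\qquad\text{or}\qquad q_jf\simeq f_j\,q_{i(j)},
\end{equation}
with a unique $i(j)\in I(X)$ and a unique rational equivalence $f_j$. In particular quasi-normal maps are closed under composition, and the notion does not depend on the chosen decompositions.

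\section{Simple center-free groups}\label{sec:simple}

In this section we describe the monoid $E(S)$ of homotopy classes of rational self-equivalences of $BS$, and study its homotopy fixed points on $BS$ (Theorem~\ref{fixed}). The first two statements belong to the known theory of isogenies \cite{Ish87,JMO95,Mol96}; see also the isogeny theorem announced in \cite[\S1]{AG09}. We include proofs in the form that we need.

\begin{lemma}\label{isog}
\begin{enumerate}
\item If $S$ is simple and $p$ divides $|W|$, then every rational self-equivalence of $BS$ is an equivalence.
\item If $S'$ and $S$ are simple and center-free, and there is a rational equivalence $BS'\to BS$, then $S'\cong S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\phi$ cover the map $f$. It normalizes $W$, so some power of $\phi$ centralizes $W$ and is a scalar $\lambda\neq0$. Suppose that $p$ divides $\lambda$. Choose $x\in\dN$ whose image $w\in W$ has order $p$. Then $x$ has $p$-power order and is conjugate in $S$ into $\dT$, so some power $f^k$ is null on $B\langle x\rangle$. By (R2), the kernel of $f^k$ on $\langle\dT,x\rangle$ contains the infinite group $[\dT,x]=(1-w)\dT$. This is impossible, since $\phi^k$ has finite kernel on $\dT$.

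So $\phi$ is invertible. Every element of the $p$-normalizer of $T$ is conjugate into $\dT$, so $f$ has trivial kernel on the $p$-normalizer, and is a monomorphism \cite[Thm.~7.3, Prop.~9.11]{DW94}. For dimension reasons it is an equivalence \cite[Prop.~6.14]{DW94}.

(2) The covering map $\phi$ identifies the two rational reflection groups. By (R5) we may assume that $p=2$ and that both groups are completions of Lie groups. Let $\sigma'\in W_{S'}$ be a reflection and put $\sigma=\phi\sigma'\phi^{-1}$. Let $A'$ and $A$ be the largest subtori fixed by $\sigma'$ and $\sigma$, and let $b'$ and $b$ be the coroots. The map $\phi\colon A'\to A$ is onto, so by (R3) we obtain a map $B\cC_{S'}(A')\to B\cC_S(A)$ covered by $\phi$. Both centralizers are connected of semisimple rank one. The $2$-connected covers of their classifying spaces are copies of $B\SU(2)^\wedge_2$, with lattices $\Z_2b'$ and $\Z_2b$. The induced map of covers is a rational equivalence, so $\phi(\Z_2b')=\Z_2b$ by (1). Thus $\phi$ is an isomorphism between the root data of the universal covers of $S'$ and $S$. By (R5) these covers are isomorphic, and hence so are $S'$ and $S$.
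\end{proof}

From now on $S$ is simple and center-free.

\begin{prop}\label{monoid}
The space of rational self-equivalences of $BS$ has contractible components, and $E(S)$ embeds in $N_{\GL(V)}(W)/W$. If $p$ divides $|W|$, then $E(S)=\Out(BS)$. Otherwise $E(S)\cong\Out(BS)\times\N$, and $BS$ is $2$-connected.
\end{prop}

\begin{proof}
If $p$ divides $|W|$, this follows from Lemma~\ref{isog}(1), (R4) and (R5). Otherwise $BS\simeq(BT_{hW})\pc$ by \cite{CE74} and (R5), so that
$$\map(BS,BS)\simeq\map(BT,BS)^{hW}.$$
The component of $\map(BT,BS)$ given by an injective $\phi\in\End(L)$ is equivalent to $BT=K(L,2)$, by (R1) and (R3). It is preserved by $W$ exactly when $\phi$ normalizes $W$, and then $W$ acts on its $\pi_2$ through an automorphism of $W$. Since $H^*(W;L)=0$ in all degrees, its homotopy fixed point space is contractible. So the components are contractible, and $E(S)$ is the monoid of injective $\phi\in\End(L)$ normalizing $W$, taken modulo $W$.

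As $p$ does not divide $|W|$, the module $L/p$ is irreducible. So the $W$-stable lattice $\phi(L)$ equals $p^kL$ for some $k\geq0$. This gives the product decomposition. Finally, $\pi_2(BS)$ is a quotient of the coinvariants $L_W=0$.
\end{proof}

Hence the discrete monoid $E(S)$ acts on $BS$, and the space of all such actions realizing the given homotopy classes is contractible. A rigidification is such an action together with a homotopy fixed point. Therefore
\begin{equation}\label{moduli}
\{\text{rigidifications of }E(S)\}/\text{equivalence}\ \cong\ \pi_0\bigl(BS^{hE(S)}\bigr).
\end{equation}

Call $S$ \emph{special} if it is the completion of an adjoint Lie group $G$, and either $p=2$ and $G$ has type $A_n$ ($n\geq2$), $D_n$ ($n\geq4$) or $E_6$, or $p=3$ and $G$ has type $D_4$.

\begin{lemma}\label{out}
There is an exact sequence $1\to F\to\Out(BS)\to\Z_p\to1$ with $F$ finite. If $S$ is not special, then $F$ has order prime to $p$. If $S=G\pc$ is special, then $\Out(BS)=\Out(G)\times\Z_p$ and $F=\Out(G)$.
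\end{lemma}

\begin{proof}
By Schur's lemma the scalars $\Z_p^\times$ have finite index in $\Aut(\D)$. So the homomorphism $\log\det\colon\Aut(\D)/W\to\Q_p$ has finite kernel $F$, and its image is isomorphic to $\Z_p$. Note that $F$ is the set of elements of finite order.

The group $F$ acts faithfully on $\Q_p[V]^W$. Being finite, it also acts faithfully on the indecomposables. In the list of irreducible reflection groups no degree occurs more than twice \cite{CE74}, and $\GL_k(\Q_p)$ has no element of order $p$ when $k<p-1$. This settles $p\geq5$. It also settles $G_{12}$ at $p=3$, whose degrees are $6$ and $8$.

Next let $p=2$ and $W=G_{24}=\{\pm1\}\times\GL_3(\F_2)$. The non-trivial outer automorphism of $\GL_3(\F_2)$ interchanges its two characters of degree three. So $\Aut(\D)$ acts on $W$ by inner automorphisms. Thus $\Out(BS)=\Z_2^\times/\{\pm1\}$ and $F=1$.

There remains $S=G\pc$ with $p\leq3$. Conjugation by $\phi\in\Aut(\D)$ preserves the character of the reflection representation of $W$. It is therefore also induced by a real matrix, and this matrix permutes the chambers. By Schur's lemma $\phi=\lambda w\theta$, where $\lambda\in\Q_p^\times$, $w\in W$, and $\theta$ induces an automorphism of the Coxeter graph. We may take $\theta$ to be a Dynkin diagram automorphism, or else the exceptional isogeny of $B_2$, $F_4$ or $G_2$, whose square is $2$, $2$ or $3$ respectively.

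Write $\Z_p^\times=\{\pm1\}\times U$ with $U\cong\Z_p$. The scalar $-1$ is an automorphism of the integral root datum. So the elements with $\theta$ a diagram automorphism form the subgroup $\Out(G)\times U$ of $\Out(BS)$. This is the whole group in the simply laced types, and in particular when $S$ is special.

If $p=2$, none of $\pm2,\pm3$ is a square in $\Q_2$, so elements with $\theta$ exceptional have infinite order. Hence $F=\Out(G)$, which is trivial unless $S$ is special. If $p=3$, the subgroup $\Out(G)\times U$ has index at most two. It has an element of order three only in type $D_4$.
\end{proof}

We will use the following observation repeatedly. If $g$ is a self-map of a $k$-connected space $Z$, then the homotopy fixed point space $Z^{hg}=Z^{h\N}$ fibers over $Z$ with fiber $\Omega Z$. Hence
\begin{equation}\label{conn}
Z^{hg}\text{ is non-empty if }k\geq0,\text{ and is }(k-1)\text{-connected if }k\geq1.
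\end{equation}
If $g$ is an equivalence, then $Z^{hg}\simeq Z^{h\Z}$. The first part of the next lemma is in the spirit of \cite[Thm.~2.4]{BMO12}.

\begin{lemma}\label{zp}
Let $Y$ be a simply connected space whose homotopy groups are finitely generated $\Z_p$-modules, and let $F$ be a finite group.
\begin{enumerate}
\item Let $\Gamma$ be an extension of $\Z_p$ by $F$ which acts on $Y$, and let $\Gamma'=F\rtimes\Z$ be the preimage of $\Z\subseteq\Z_p$. Then $Y^{h\Gamma}\to Y^{h\Gamma'}$ is an equivalence.
\item Suppose that $F\rtimes\Z$ acts on $Y$, that $|F|$ is prime to $p$, and that $Y$ is $k$-connected with $k\geq1$. Then $Y^{h(F\rtimes\Z)}$ is non-empty and $(k-1)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A torsion-free abelian group $A$ has $H_*(A;\F_p)=\Lambda^*(A/p)$. So $\Z\to\Z_p$ is a mod $p$ homology isomorphism of discrete groups. Every finite quotient of $\Z_p$ is a $p$-group, so any action of $\Z_p$ on a finite abelian $p$-group $M$ is nilpotent. Hence $H^*(\Z_p;M)\cong H^*(\Z;M)$.

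By the Lyndon--Hochschild--Serre spectral sequence, $H^*(\Gamma;M)\cong H^*(\Gamma';M)$ for every finite $\Gamma$-module $M$ of $p$-power order. By the Milnor sequence the same holds for $M=\pi_nY=\lim_m\pi_nY/p^m$. At each stage of the Postnikov tower of $Y$, the obstructions to lifting a homotopy fixed point and the homotopy groups of the space of lifts lie in these cohomology groups. The claim follows by induction and passage to the limit.

(2) The higher cohomology of $F$ with coefficients in $\pi_*Y$ vanishes. So $Y^{hF}$ is non-empty and connected, with homotopy groups $(\pi_*Y)^F$. Now apply \eqref{conn}.
\end{proof}

\begin{thm}\label{fixed}
The space $BS^{hE(S)}$ is non-empty. It is connected if $S$ is not special. It has exactly two components if $p=3$ and $S$ has type $D_4$. It has at least two components if $p=2$ and $S$ has type $A_{2m-1}$ with $m\geq2$.
\end{thm}

\begin{proof}
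Suppose that $S$ is not special. By Lemmas~\ref{out} and~\ref{zp}, the space $BS^{h\Out(BS)}$ is non-empty and connected, and it is simply connected if $BS$ is $2$-connected. The claim now follows from Proposition~\ref{monoid} and \eqref{conn}.

Let $S=G\pc$ be special. Then $p$ divides $|W|$, and the space to be studied is $BS^{h(F\times\Z)}$ with $F=\Out(G)$. Let $P\subseteq F$ have order $p$, and lift a generator to a diagram automorphism $\tau$ of $G$. By the uniqueness of the action on $BS$, its restriction to $P$ is the action induced by $\tau$. So $BS_{hP}\simeq B(G\rtimes P)\pc$. The theorem of Dwyer--Zabrodsky \cite{DZ87} describes maps from $BP$ to this space in terms of homomorphisms and their centralizers. Taking the fiber over the identity of $BP$ gives
\begin{equation}\label{DZ}
BS^{hP}\simeq\coprod_{[\tau']}B(G^{\tau'})\pc .
\end{equation}
Here $\tau'$ runs through the $G$-conjugacy classes of elements of order $p$ in the coset $G\tau$. Each $\pi_0(G^{\tau'})$ is a $p$-group \cite[Prop.~A.4]{JMO92}. So $\dim G^{\tau'}$ is the top degree of the mod $p$ cohomology of the loop space of the corresponding component, and is a homotopy invariant of that component. The classes $\tau'$ are classical \cite[Ch.~X, \S5]{Hel78}.

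\emph{Case $p=3$.} Here $F=\Sigma_3$. There are two classes, with fixed groups $G_2$ and $\PU(3)$. The two components of \eqref{DZ} are simply connected and inequivalent, so $(F/P)\times\Z$ preserves each of them. By Lemma~\ref{zp}(2), each contributes exactly one component.

\emph{Case $p=2$, type not $D_4$.} Here $F=P$. There is one class for each of the following fixed Lie algebras:
$$\begin{array}{ll}
A_{2m}: & \mathfrak{so}(2m+1),\\
A_{2m-1}: & \mathfrak{sp}(m),\ \mathfrak{so}(2m),\\
D_n: & \mathfrak{so}(a)\oplus\mathfrak{so}(2n-a),\quad a\leq n\text{ odd},\\
E_6: & \mathfrak f_4,\ \mathfrak{sp}(4).
\end{array}$$
Within each type the dimensions are distinct. So $\Z$ preserves every component of \eqref{DZ}, and has a homotopy fixed point on each of them by \eqref{conn}.

\emph{Case $p=2$, type $D_4$.} Here $F=\Sigma_3$. By \cite[Thm.~B]{BM07}, homotopy fixed points of a finite group of order prime to $p$ on a connected $p$-compact group form a connected $p$-compact group. So $BS^{hC_3}=BH$ for a connected $2$-compact group $H$, and $\pi_*BH=(\pi_*BS)^{C_3}$.

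The degrees of $D_4$ are $2,4,4,6$. The group $C_3$ acts faithfully on the indecomposables, and $\Q_2$ has no primitive cube root of unity. So $H$ has degrees $2,6$, and $H\cong(G_2)^\wedge_2$ by (R5). This group is center-free, so an action on $BH$ is determined by a homomorphism to $\Out(BH)$. By Lemma~\ref{out}, $\Out(BH)$ has no element of order two. Hence the action of $(F/C_3)\times\Z$ on $BH$ factors through $\Z$, and it has a homotopy fixed point by \eqref{conn}.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

In this section we pass from simple groups to all of $\cQ_p$. Let $\cE_p\subseteq\cQ_p$ be the subcategory of simple center-free groups and rational equivalences. By Lemma~\ref{isog}(2), it is the disjoint union of the monoids $E(S)$.

\begin{prop}\label{extend}
Restriction from $\cQ_p$ to $\cE_p$ is a bijection on equivalence classes of rigidifications.
\end{prop}

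\begin{proof}
Let $t$ be a rigidification of $\cE_p$ with values in pointed Kan complexes. Put
$$A_t(X)=\prod_{i\in I(X)}t(S_i).$$
For a morphism $f\colon BX\to BY$, let the $j$th coordinate of $A_t(f)$ be constant in the first case of \eqref{normalform}, and let it be $t(f_j)\circ\mathrm{pr}_{i(j)}$ in the second. The uniqueness in \eqref{normalform} makes $A_t$ a functor. The $q_i$ give maps $BX\to A_t(X)$, natural up to homotopy, and hence a natural homomorphism $\pi_2BX\to\pi_2A_t(X)$.

The space of pointed maps between two spaces of type $K(\pi,2)$ is homotopy discrete, and its components are the homomorphisms on $\pi_2$. So our homomorphism is realized by a natural map $K(\pi_2BX,2)\to P_2A_t(X)$ to the functorial Postnikov section, uniquely up to contractible choice. Define
$$\tilde t(X)=\holim\bigl(K(\pi_2BX,2)\to P_2A_t(X)\leftarrow A_t(X)\bigr).$$
By Lemma~\ref{square} there is a unique homotopy class $\eta\colon BX\to\tilde t(X)$ lifting the given maps to the two outer terms, and it is an equivalence. The second claim of that lemma shows that $\eta$ is natural up to homotopy. So $\tilde t$ is a rigidification of $\cQ_p$. Its restriction to $\cE_p$ is equivalent to $t$, and its equivalence class depends only on that of $t$.

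Conversely, let $s$ be a rigidification of $\cQ_p$. The trivial group $1$ is a zero object of $\cQ_p$. So the contractible complex $s(1)$ is naturally a retract of every $s(X)$. Replacing $s(X)$ by $\mathrm{Ex}^\infty(s(X)/s(1))$, we may assume that $s(1)$ is a point. Then $s$ takes null morphisms to constant maps.

Let $t$ be the restriction of $s$ to $\cE_p$. By \eqref{normalform}, the maps $s(q_i)$ now form a strictly natural transformation $s\to A_t$. By Lemma~\ref{square}, the induced map
$$s\to\holim(P_2s\to P_2A_t\leftarrow A_t)\simeq\tilde t$$
is an equivalence, and it is compatible with $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{extend} and \eqref{moduli}, the set of equivalence classes of rigidifications of $\cQ_p$ is
$$\prod_S\pi_0\bigl(BS^{hE(S)}\bigr),$$
where $S$ runs through the simple center-free groups. By Theorem~\ref{fixed} no factor is empty. For $p\geq5$ all factors are points. For $p=3$ one factor has two elements and the others are points. For $p=2$ infinitely many factors have at least two elements.
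\end{proof}

For $u\in\Z_p^\times$, let $\psi^u\in\Out(BX)$ be the Adams operation, which corresponds under (R5) to the scalar $u$. By (R1) it acts by $u^k$ on $H^{2k}(BX;\Z_p)\otimes\Q$ and on $\pi_{2k}(BX)\otimes\Q$. We need the following in the next section.

\begin{lemma}\label{central}
The maps $\psi^u$ form a natural automorphism of the identity functor of $\cQ_p$.
\end{lemma}

\begin{proof}
A morphism $f$ of $\cQ_p$ is determined by a covering map $\phi$. Indeed, $\phi$ determines $\pi_2(f)$ by (R1). It also determines which case of \eqref{normalform} occurs, the index $i(j)$, and, by Proposition~\ref{monoid}, the class $f_j$. So it determines $f$, by Lemma~\ref{square}. Both $\psi^uf$ and $f\psi^u$ are covered by $u\phi$.
\end{proof}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmC}}\label{sec:C}

In this section we glue the functors of Theorem~\ref{thmB} to a rational one. The gluing map has to be natural, and not only natural up to homotopy. We obtain it by a weight argument, of the kind familiar from proofs of formality.

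\begin{lemma}\label{weights}
Let $\cI$ be a small category, $z$ a natural automorphism of its identity functor, and $u>1$ an integer. Let $r$ and $a$ be functors from $\cI$ to pointed simply connected spaces. Assume the following for every object $x$.
\begin{enumerate}
\item The ring $H^*(r(x);\Q)$ is of finite type and concentrated in even degrees, and $r(z)$ acts on $H^{2k}$ by $u^k$.
\item The homotopy groups of $a(x)$ are rational vector spaces. They vanish in odd degrees and in large degrees, and $a(z)$ acts on $\pi_{2k}$ by $u^k$.
\end{enumerate}
Then every family of maps $c_x\colon r(x)\to a(x)$ which is natural up to homotopy is induced by a homotopy coherent natural transformation.
\end{lemma}

\begin{proof}
Let $\Tw$ be the twisted arrow category of $\cI$. Its objects are the morphisms $f\colon x\to y$ of $\cI$, and a morphism $f\to f'$ is a pair $(\alpha,\beta)$ with $f'=\beta f\alpha$. By \cite{DK83}, the space of coherent natural transformations from $r$ to $a$ is
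$$\holim_{(f\colon x\to y)\in\Tw}\map_*(r(x),a(y)).$$
The components $M(f)$ containing $a(f)c_x$ form a subfunctor. It suffices to show that $\holim M$ is non-empty.

The Postnikov tower of $a(y)$ gives a natural finite filtration of $\pi_nM(f)$ with quotients $\widetilde H^m(r(x);\pi_{m+n}a(y))$. Here the long exact sequences break up because everything is concentrated in even degrees. In particular $\pi_nM(f)=0$ for $n$ odd, and $M(f)$ is simply connected.

The pairs $(z_x^{-1},z_y)$ form a natural automorphism $\zeta$ of the identity functor of $\Tw$. For $n=2k$ it acts on the quotient with $m=2l$ by $u^{-l}u^{l+k}=u^k$. So $\zeta-1$ is an automorphism of the functor $\pi_nM$ for every $n\geq2$.

On the other hand, $\zeta$ acts as the identity on the limit of every functor from $\Tw$ to abelian groups. It therefore acts as the identity on all derived limits. Hence $\lim^i\pi_nM=0$ for all $i\geq0$ and $n\geq2$. By induction, the homotopy limit of each Postnikov section of $M$ is contractible, and so $\holim M$ is contractible.
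\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For every prime $p$, choose a rigidification $s_p$ of $\cQ_p$. For a set of primes $P$, define functors on $\cQ$ by
$$\hat s_P(X)=\prod_{p\in P}s_p(X\pc),\qquad a_P(X)=\hat s_P(X)_\Q.$$
We omit the subscript when $P$ is the set of all primes. Put $\A_P=\Q\otimes\prod_{p\in P}\Z_p$. Since $BX$ has finite type, $\pi_*a_P(X)=\pi_*(BX)\otimes\A_P$. These groups vanish in odd degrees and in large degrees.

Let $r(X)$ be the Sullivan realization of the polynomial algebra $H^*(BX;\Q)$, with zero differential \cite{BG76}. It is a pointed Kan complex which depends functorially on this algebra. Homotopy classes of maps into it correspond to homomorphisms of rational cohomology algebras. So $r$ is a functor on $\cQ$, and there is a rationalization map $BX\to r(X)$ which is natural up to homotopy. The composite $BX\to\hat s_P(X)\to a_P(X)$ factors through a unique homotopy class
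$$c_P\colon r(X)\to a_P(X),$$
and $c_P$ is natural up to homotopy.

\emph{Step 1: If $u>1$ is an integer divisible by no prime in $P$, then $c_P$ is induced by a coherent natural transformation.}

Let $\cI=\cQ\times B\Z$, where $B\Z$ is the category with one object and automorphism group $\Z=\langle z\rangle$. Extend $r$ to $\cI$ by letting $z$ act on $H^{2k}(BX;\Q)$ by $u^k$. Extend $a_P$ to $\cI$ by letting $z$ act on the $p$th factor by $s_p(\psi^u)$. This defines a functor by Lemma~\ref{central}. The group $\pi_*a_P(X)$ embeds in $\prod_{p\in P}\pi_*(BX\pc)\otimes\Q$, so both hypotheses of Lemma~\ref{weights} hold. It remains to check that
\begin{equation}\label{commute}
a_P(z)\,c_P\simeq c_P\,r(z).
\end{equation}

Choose classes $x_j\in H^{2d_j}(BX;\Z)$ which are polynomial generators of the rational cohomology. They induce equivalences
$$a_P(X)\simeq\prod_jK(\A_P,2d_j),\qquad (BX\pc)_\Q\simeq\prod_jK(\Q_p,2d_j),$$
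compatible with the projections $a_P(X)\to(BX\pc)_\Q$. Let $x_{j,p}\in H^{2d_j}((BX\pc)_\Q;\Q_p)$ be the resulting classes. The map
$$H^*(r(X);\A_P)\to\prod_{p\in P}H^*(r(X);\Q_p)$$
is injective. So a map $r(X)\to a_P(X)$ is determined up to homotopy by the pullbacks of the $x_{j,p}$.

The class $x_{j,p}$ comes from $H^{2d_j}(BX\pc;\Z_p)$, so $\psi^u$ multiplies it by $u^{d_j}$. The map $r(z)$ multiplies all of $H^{2d_j}(r(X);\Q_p)$ by $u^{d_j}$. This proves \eqref{commute}. Now apply Lemma~\ref{weights} and restrict to $\cQ$.

\emph{Step 2: Gluing.}

Apply Step 1 to $P=\{2\}$ with $u=3$, and to the set of odd primes with $u=2$. Rationalization commutes with finite products, so $a\simeq a_{\{2\}}\times a_{\mathrm{odd}}$. We obtain a coherent natural transformation $r\to a$ inducing $c$. Put
$$s(X)=\holim\bigl(r(X)\to a(X)\leftarrow\hat s(X)\bigr).$$
The arithmetic square \cite[VI.8.1]{BK72} gives an equivalence $\eta\colon BX\to s(X)$ which lifts the rationalization and completion maps.

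For connected finite loop spaces $X$ and $Y$, every component of $\map_*(BX,a(Y))$ is simply connected. This holds because $H^*(BX;\Q)$ and $\pi_*a(Y)$ are concentrated in even degrees. Hence
$$[BX,s(Y)]\to[BX,r(Y)]\times[BX,\hat s(Y)]$$
is injective. For a morphism $f\colon BX\to BY$ of $\cQ$, the maps $s(f)\eta$ and $\eta f$ have the same image. So they are homotopic, and $(s,\eta)$ is a rigidification.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The group $\Out(BX)$ is the automorphism group of $BX$ in $\cQ_p$ or in $\cQ$. Restricting a rigidification to it gives a pointed action on $s(X)\simeq BX$. The classifying map $B\Out(BX)\to B\Aut_*(BX)$ of this action induces the identity on $\pi_1$, so it is a section. To obtain an action on a topological group, apply Kan's loop group functor to the subcomplex of $s(X)$ consisting of the simplices all of whose vertices are the base point, and realize. Conversely, an action on a topological group gives a pointed action on its classifying space.
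\end{proof}

\section{Proof of Theorem~\ref{thmD}}\label{sec:D}

In this section we show that inclusions of maximal tori cannot be added to $\cQ_p$ or $\cQ$.

\begin{proof}[Proof of Theorem~\ref{thmD}]
A pointed rigidification gives an unpointed one, so let $M$ be one of the two monoids and suppose that it has an unpointed rigidification. After $p$-completion, $M$ acts on a space equivalent to $BK\pc$. The $\infty$-category of spaces is idempotent complete, so the action extends to a functor $s$ on the idempotent completion of $M$ \cite[\S\S4.4.5, 5.1.4]{Lur09}.

The trivial endomorphism of $K$ and the two projections are idempotents. They give objects $1$, $T$ and $\SU(p)$, which $s$ takes to the corresponding completed classifying spaces. The object $1$ is a zero object. Replacing $s(-)$ by $s(-)/s(1)$, as in the proof of Proposition~\ref{extend}, we may assume that $s$ takes values in pointed spaces.

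Let $i\colon T\to\SU(p)$ be the inclusion, and let $w$ be an automorphism of $T$ of order $p$ coming from the Weyl group. The homomorphisms $iw$ and $i$ are conjugate, so $s(i)s(w)=s(i)$. Hence $s(i)$ extends to a map
$$s(T)_{h\langle w\rangle}\to s(\SU(p))\simeq B\SU(p)\pc,$$
which is constant on the copy of $B\langle w\rangle$ given by the base point. A pointed action on $K(L,2)$ is determined by the action on $L$. So the source is $B(T\rtimes\langle w\rangle)\pc$, with its standard section.

We obtain a map $B(\dT\rtimes\langle w\rangle)\to B\SU(p)\pc$ which extends $i$ and has $w$ in its kernel. By (R2) the kernel is normal, so it contains $(1-w)\dT\neq1$. This is a contradiction, since $i$ is a monomorphism.
\end{proof}

\begin{rem}\label{pinning}
The actions in Theorem~\ref{thmA} cannot in general preserve a maximal torus. Let $X=\SU(2)\pc$ with $p\equiv1\pmod4$, so that $\Out(BX)=\Z_p^\times/\{\pm1\}$. An action on $BT$ covering the outer action on $BX$ would split the projection $\Z_p^\times\to\Z_p^\times/\{\pm1\}$. No splitting exists, because the class of $\sqrt{-1}$ has order two while both of its lifts have order four.

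For the same reason $\Aut(\dN)\to\Out(\dN)$ does not split in this example, contrary to Theorem~6.1(3) in the arXiv version of \cite{AG08}. We have not used that statement. For odd $p$, the classification results in (R5) are those of \cite{AGMV08}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AG08} K.~K.~S. Andersen and J.~Grodal, \emph{Automorphisms of $p$-compact groups and their root data}, Geom. Topol. 12 (2008), 1427--1460; arXiv:math/0510179.

\bibitem{AG09} K.~K.~S. Andersen and J.~Grodal, \emph{The classification of $2$-compact groups}, J. Amer. Math. Soc. 22 (2009), 387--436.

\bibitem{AGMV08} K.~K.~S. Andersen, J.~Grodal, J.~M. M{\o}ller and A.~Viruel, \emph{The classification of $p$-compact groups for $p$ odd}, Ann. of Math. 167 (2008), 95--210.

\bibitem{BG76} A.~K. Bousfield and V.~K.~A.~M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 179 (1976).

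\bibitem{BK72} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BM07} C.~Broto and J.~M. M{\o}ller, \emph{Chevalley $p$-local finite groups}, Algebr. Geom. Topol. 7 (2007), 1809--1919.

\bibitem{BMO12} C.~Broto, J.~M. M{\o}ller and B.~Oliver, \emph{Equivalences between fusion systems of finite groups of Lie type}, J. Amer. Math. Soc. 25 (2012), 1--20.

\bibitem{CE74} A.~Clark and J.~Ewing, \emph{The realization of polynomial algebras as cohomology rings}, Pacific J. Math. 50 (1974), 425--434.

\bibitem{DK83} W.~G. Dwyer and D.~M. Kan, \emph{Function complexes for diagrams of simplicial sets}, Indag. Math. 45 (1983), 139--147.

\bibitem{DW94} W.~G. Dwyer and C.~W. Wilkerson, \emph{Homotopy fixed-point methods for Lie groups and finite loop spaces}, Ann. of Math. 139 (1994), 395--442.

\bibitem{DW95a} W.~G. Dwyer and C.~W. Wilkerson, \emph{The center of a $p$-compact group}, Contemp. Math. 181 (1995), 119--157.

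\bibitem{DW95b} W.~G. Dwyer and C.~W. Wilkerson, \emph{Product splittings for $p$-compact groups}, Fund. Math. 147 (1995), 279--300.

\bibitem{DZ87} W.~G. Dwyer and A.~Zabrodsky, \emph{Maps between classifying spaces}, Lecture Notes in Math. 1298, Springer, 1987, 106--119.

\bibitem{Gro10} J.~Grodal, \emph{The classification of $p$-compact groups and homotopical group theory}, Proc. ICM 2010; arXiv:1003.4010.

\bibitem{GL} J.~Grodal and A.~Lahtinen, \emph{String topology of finite groups of Lie type}, arXiv:2003.07852.

\bibitem{Hel78} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{Ish87} K.~Ishiguro, \emph{Unstable Adams operations on classifying spaces}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 71--75.

\bibitem{JMO92} S.~Jackowski, J.~McClure and B.~Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions I, II}, Ann. of Math. 135 (1992), 183--270.

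\bibitem{JMO95} S.~Jackowski, J.~McClure and B.~Oliver, \emph{Self-homotopy equivalences of classifying spaces of compact connected Lie groups}, Fund. Math. 147 (1995), 99--126.

\bibitem{Lur09} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton Univ. Press, 2009.

\bibitem{Mol96} J.~M. M{\o}ller, \emph{Rational isomorphisms of $p$-compact groups}, Topology 35 (1996), 201--225.

\bibitem{dS56} J.~de Siebenthal, \emph{Sur les groupes de Lie compacts non connexes}, Comment. Math. Helv. 31 (1956), 41--89.

\bibitem{Sul74} D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. 100 (1974), 1--79.

\end{thebibliography}

\end{document}
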